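# Convergence and Optimal Error Bounds for the Hypergeometric-Meijer Resummation

Claude

*Autonomous unpublished manuscript*

## Abstract

The Hypergeometric-Meijer algorithm gives accurate critical exponents for the $O(N)$-symmetric model, but its convergence has been judged only from the first few orders. We derive an exact formula for its error, valid for every growth factor $(kn)!$, and use it to study the limit of a large number $M$ of loops. The original algorithm can diverge even for a Borel-summable Stieltjes series with the expected large-order behavior. A version with prescribed denominator parameters converges under a quantitative form of the analyticity usually assumed for the $\varepsilon$-expansion, and its rate is the best possible under that assumption. When the ratio of consecutive coefficients has a spectral representation of definite sign, the original algorithm converges with error at most $\exp[-(4/k+o(1))M/\ln M]$. For a subclass of these series we obtain monotone upper and lower bounds at every positive coupling, and we prove that neither the bounds nor the constant $4/k$ can be improved.

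## I. Introduction

The renormalization group expresses the critical exponents of the $O(N)$ model as divergent series in $\varepsilon=4-d$. The value of each additional loop therefore depends on the algorithm used to resum them. Mera, Pedersen and Nikolić introduced Hypergeometric and Meijer-G approximants for divergent series and parametrized them by rational interpolation of coefficient ratios [1,2]. In Ref. [3], Shalaby selected the type of ${}_pF_q$ according to the large-order growth factor and applied the resulting Hypergeometric-Meijer algorithm to $\nu$, $\eta$ and $\omega$. The predictions were observed to improve up to six loops. The method has since been extended to order $\varepsilon^7$, to high orders of other series and to larger $N$ [4–6].

For the Ising case the algorithm gives $\nu=0.62937$ at six loops [3] and $0.62977(22)$ at seven loops [4]. The conformal bootstrap value is $0.62997097(12)$ (see the compilation in Ref. [7]). In Ref. [7], Borel resummation with conformal mapping at seven and eight loops was found to converge slowly and to be in slight tension with the bootstrap. It thus matters whether the Hypergeometric-Meijer approximants converge, and how fast. The question was discussed without a full analysis in Ref. [8], and we know of no convergence theorem or rigorous error bound for these approximants.

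More is known about other algorithms. For model series with coefficients $(-1)^n\Gamma(n+a)$, the error behaves as $\exp(-cM^{1/2})$ for Padé approximants. It behaves as $\exp(-cM^{2/3})$ for the Borel-Padé, conformal-mapping and Weniger methods, and as $\exp(-cM^{4/5})$ for the Padé-conformal-Borel method [9,10]. The Weniger method for a class of $(2n)!$ series is treated in Ref. [11]. Uniformization can be faster, but it needs the Riemann surface of the Borel transform as input [12].

In this work we replace the observed convergence by the theorems summarized in Table I. We do not give new numerical values for the exponents. The application to the $\varepsilon$-expansion rests on hypothesis (H1) below, which, like Borel summability itself, is unproved for that expansion.

**Table I.** Results at order $M$ for the growth factor $n!^k$. The hypotheses are stated in Secs. III–V.

| Hypothesis | Approximants | Result |
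|---|---|---|
| (H1) cut Borel plane | Ref. [3] | can be unbounded at every $z>0$ |
| (H1) | prescribed denominators | error $\le\exp[-(k+2+o(1))(M^2/\sigma z)^{1/(k+2)}]$, optimal |
| (H2) ratio of Markov type | Ref. [3] | error $\le\exp[-(4/k+o(1))M/\ln M]$ |
| (H3) ratio of Pick type | Ref. [3] (for $k=1$) and companions | optimal two-sided bounds; $4/k$ is exact |

Several of our tools are classical. These are the quadrature form of the error of multipoint Padé approximants [13], the extremal role of such approximants in moment problems [14], and the product solution of $m(s+1)=r(s)m(s)$ with its positivity properties [15]. Rational approximation of Laplace exponents was used for Lévy processes in Ref. [16], and category arguments were applied to Padé approximants in Ref. [17]. The new ingredient is Eq. (7), which carries both the size and the sign of the interpolation error over to the resummed function.

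Sec. II presents the algorithm and its error formula. Sec. III treats series with a cut Borel plane, Sec. IV the fast convergence, and Sec. V the bounds. The $O(N)$ exponents are discussed in Sec. VI, and Sec. VII contains the conclusions.

## II. The Hypergeometric-Meijer algorithm and its exact error

Let $k\ge1$ be an integer and take a real series

$$Q(z)\sim\sum_{n\ge0}c_nz^n,\qquad c_n=(-1)^nm_n,\qquad m_n=\alpha\,\sigma^n\,n!^k\,n^b\,(1+O(1/n)),\tag{1}$$

with $\alpha\neq0$ and $\sigma>0$. A growth factor $(kn)!$ has this form after redefining $\alpha$, $\sigma$ and $b$. We write $r_n=m_{n+1}/m_n$, $s=x+iy$ and $(-s)_M=\prod_{n=0}^{M-1}(n-s)$. The letter $C$ denotes constants independent of $M$ and of the integer $\ell$ used below.

For $p=q+k+1$, the series $m_0\,{}_pF_q(a_1,\dots,a_p;b_1,\dots,b_q;-\sigma z)$ has the ratio

$$r(s)=\sigma\,\frac{\prod_{i=1}^p(s+a_i)}{(s+1)\prod_{j=1}^q(s+b_j)}.\tag{2}$$

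The algorithm of Ref. [3] imposes $r(n)=r_n$ for $0\le n<M$. Either $M=p+q$, or $M=p+q-1$ and one adds the constraint $\sum a_i-\sum b_j-k-1=b$. The Hypergeometric series is then replaced by its Meijer-G representation, which we call $Q_M(z)$.

### A. The sum as a Mellin-Barnes integral

Rotating the path in Euler's integral gives

$$|\Gamma(x+iy)|\le\Gamma(x)(\cos\theta)^{-x}e^{-\theta|y|},\qquad x>0,\quad0\le\theta<\pi/2.\tag{3}$$

Suppose that $m(s)$ is analytic for $x\ge\ell_0$, equals $m_n$ at the integers there, and obeys

$$|m(s)|\le|A_0|\,\sigma^x|\Gamma(s+1)|^k\exp\big(C\sqrt x+C|y|/\sqrt x\big).\tag{4}$$

We always take $\ell_0$ so large that $C/\sqrt{\ell_0}<1$. For an integer $\ell\ge\ell_0$ put

$$Q(z)=\sum_{n=0}^{\ell}c_nz^n-\frac1{2\pi i}\int_{x=\ell+1/2}\frac{\pi\,m(s)z^s}{\sin\pi s}\,ds.\tag{5}$$

By the residue theorem this does not depend on $\ell$. Taking $\ell$ large continues it to $|\arg z|<(k+2)\pi/2$. In closed subsectors, Eq. (3) bounds the integral by $C^\ell\ell!^k|z|^{\ell+1/2}$.

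Watson's theorem says that at most one function has such an expansion in a sector of opening greater than $k\pi$, and that this function is the Borel sum [18]. Hence (5) is the Borel sum, whichever interpolating function $m$ is used. For the ratio (2), $m$ can be taken to be a ratio of Gamma functions, and (5) is then the Meijer-G integral.

We call $r(s)$ an *admissible ratio* for the series if $r(n)=r_n$ for $n\ge\ell_0$ and if, for $x\ge\ell_0/2$, it is analytic with

$$r(s)=\sigma(s+1)^k(1+f(s)),\qquad|f(s)|\le\min(1/2,\,C_0x^{-1/2}).\tag{6}$$

Let $h=\ln(1+f)$. Cauchy's estimate gives $|h'|\le Cx^{-3/2}$ for $x\ge\ell_0$. The sum

$$U(s)=\sum_{j\ge0}[h(\ell_0+j)-h(s+j)]$$

therefore converges, with $U(\ell_0)=0$, $U(s+1)-U(s)=h(s)$ and $|U'|\le Cx^{-1/2}$. It follows that

$$m(s)=A_0\,\sigma^s\,\Gamma(s+1)^ke^{U(s)},\qquad A_0=m_{\ell_0}/(\sigma^{\ell_0}\ell_0!^k),$$

interpolates the coefficients and obeys (4), with $C$ depending only on $C_0$.

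### B. The error formula

Let two series with sums $Q$ and $\tilde Q$ share $c_0,\dots,c_M$, and let them have admissible ratios $r$ and $\tilde r$ with the same constants. For $0\le\lambda\le1$ the function $r_\lambda=\lambda r+(1-\lambda)\tilde r$ also obeys (6), and so defines a function $m_\lambda$. Set

$$g_\lambda(s)=\frac{r(s)-\tilde r(s)}{(-s)_M\,r_\lambda(s)},\qquad E_\ell=\sup_{x=\ell}\left|\frac{r(s)-\tilde r(s)}{(-s)_M(s+1)^k}\right|.$$

**Lemma 1.** For $\ell_0\le\ell<M$,

$$\tilde Q(z)-Q(z)=\int_0^1d\lambda\,\frac1{2\pi i}\int_{x=\ell+1/2}m_\lambda(s)\,\delta_\lambda(s)\,z^s\,ds,\tag{7}$$

where

$$\delta_\lambda(s)=\int_{-\infty}^\infty\Big[\Gamma(M-u)\Gamma(1+u)g_\lambda(u)\Big]_{u=s-\frac12+iv}\,\frac{dv}{2\cosh\pi v}.\tag{8}$$

If $0<\theta<\pi/2$, $0\le\theta'\le\pi/4$ and $\kappa=(k+1)\theta+\theta'-|\arg z|-C/\sqrt\ell>0$, then

$$|\tilde Q-Q|\le\frac{|A_0|\,E_\ell\,(\sigma|z|)^{\ell+1/2}\,\ell!^{k+1}(M-\ell-1)!\;e^{C\sqrt\ell}}{\kappa\,(\cos\theta)^{(k+1)(\ell+2)}(\cos\theta')^M}.\tag{9}$$

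*Proof.* Let $\Delta_\lambda=\partial_\lambda\ln m_\lambda$ and define $\delta_\lambda=\pi\Delta_\lambda/\sin\pi s$. Inserting $m-\tilde m=\int_0^1m_\lambda\Delta_\lambda\,d\lambda$ in (5) gives (7).

The estimate made for $U$ applies to $\Delta_\lambda$, so it grows at most linearly in $|y|$. It vanishes at $\ell$ and $\ell+1$, because the coefficients of these orders do not depend on $\lambda$. Thus $\delta_\lambda$ is analytic and bounded in the strip $\ell\le x\le\ell+1$.

Now $\Delta_\lambda(s+1)-\Delta_\lambda(s)=(-s)_Mg_\lambda(s)$ and $(-s)_M=\Gamma(M-s)/\Gamma(-s)$. The reflection formula then gives

$$\delta_\lambda(s)+\delta_\lambda(s+1)=\Gamma(M-s)\Gamma(1+s)g_\lambda(s).\tag{10}$$

On the midline of a strip of unit width, the Poisson kernel of each edge is $1/(2\cosh\pi v)$. This turns (10) into (8).

To get (9), use (4) and $|g_\lambda|\le2E_\ell/\sigma$. Apply (3) with the angle $\theta'$ to $\Gamma(M-u)$, and with the angle $\theta$ to $\Gamma(1+u)$ and $\Gamma(s+1)^k$. The $v$-integral preserves the decay $e^{-(\theta+\theta')|y|}$ because $\theta+\theta'\le3\pi/4$. The $y$-integral gives $2/\kappa$. ∎

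**Remark.** Suppose that $r$ and $\tilde r$ interpolate the ratios for all $n\ge0$. Suppose also that the functions $r_\lambda(s)/(s+1)^k$ are analytic and bounded away from $0$ and $\infty$ for $x\ge0$. The recurrence $m_\lambda(s)=m_\lambda(s+1)/r_\lambda(s)$ then continues $m_\lambda$ to $x\ge0$. With the normalization $m_\lambda(0)=m_0$, the same proof gives (7), (8) and (10) for all $0\le\ell<M$.

## III. Resummation of series with a cut Borel plane

The conformal-mapping method assumes that the Borel transform is analytic outside a cut that starts at the instanton singularity. We use the following quantitative form of this assumption.

**(H1)** For large $n$, $m_n=\sigma^nn!^k\varphi(n)$ with $\varphi(s)=\alpha s^b(1+\psi(s))$. The function $\psi$ is analytic in some right half-plane, where

$$|\psi(s)|\le C\big(|s|^{-1}+|s|^\tau\gamma^{-x}\big)$$

for some $\gamma>1$ and some integer $\tau\ge0$.

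To see what this means, write a subtracted dispersion relation $\varphi(n)=\int_1^\infty t^{-n-1}\mathcal D(t)\,dt$ for the Borel transform. Let the discontinuity $\mathcal D$ be a tempered distribution which near $t=1$ is a convergent series $\sum_{j\ge0}d_j(t-1)_+^{j-b-1}/\Gamma(j-b)$ with $d_0=\alpha$. Split $\mathcal D$ with a smooth cutoff. The endpoint part contributes $\alpha s^b(1+O(1/|s|))$. The rest is supported in some $t\ge\gamma>1$ and is bounded by a power of $|s|$ times $\gamma^{-x}$. Thus (H1) allows further singularities along the cut, including stronger ones than the first.

### A. Divergence of the original algorithm

For a positive function $\chi\in C^1[0,1]$ take

$$m_n=n!\,\varphi(n),\qquad\varphi(s)=1+\int_0^1u^s\chi(u)\,du.\tag{11}$$

One integration by parts shows that (H1) holds with $k=\sigma=1$ and $b=0$. The $m_n$ are moments of a positive measure and obey Carleman's condition, so even the ordinary Padé approximants converge.

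**Theorem 1.** For a dense $G_\delta$ set of such functions $\chi$, the approximants $Q_M(z)$ of Ref. [3] are unbounded in $M$ at every $z>0$.

*Proof.* For an integer $R\ge1$, let $\mathcal U_R$ be the set of $\chi$ for which some $Q_M$ exceeds $R$ in modulus throughout $[1/R,R]$. By Baire's theorem it suffices to show that $\mathcal U_R$ has dense interior.

Start from a positive polynomial $\chi_0$; these are dense. Its function $F_0(s)=(s+1)^2\varphi(s+1)/\varphi(s)$ is rational and interpolates $(n+1)r_n$. Multiply $m_n$ by $\xi/(\xi-n)$, where $\xi$ is large and not an integer. The new series is Hypergeometric, with

$$F_\xi(s)=F_0(s)\,\frac{s-\xi}{s+1-\xi}=\frac{\mathcal N(s)}{D(s)}.$$

Here $\mathcal N$ and $D$ are coprime and monic, of degrees $q+2$ and $q$, with $q$ independent of $\xi$. Put $M=2q+2$.

The first $M+1$ coefficients have changed by $O(1/\xi)$. Since the Hilbert matrix is invertible, they are the coefficients (11) of a polynomial $\chi_\xi=\chi_0+O(1/\xi)$.

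The matching equations $\mathcal N(n)=(n+1)r_nD(n)$, $n<M$, form a square linear system, and it is nonsingular at $\chi_\xi$. Indeed, for a homogeneous solution $(\mathcal N_1,D_1)$ the polynomial $\mathcal N_1D-\mathcal ND_1$ has degree less than $M$ and has $M$ zeros. It therefore vanishes, so $D$ divides $D_1$, and hence $D_1=\mathcal N_1=0$. Consequently $Q_M$ at $\chi_\xi$ is the sum of the modified series. By (5), $Q_M$ depends continuously on $\chi$ near $\chi_\xi$.

Finally let $\xi$ approach a large integer $n_1$, and use (5) with $\ell=n_1+1$. The term $c_{n_1}z^{n_1}\xi/(\xi-n_1)$ diverges uniformly on $[1/R,R]$, while everything else stays bounded. Hence $\mathcal U_R$ has interior points arbitrarily close to $\chi_0$. ∎

### B. A convergent algorithm

The divergence comes from a pole of the fitted ratio that lies far out on the positive axis. We exclude such poles by prescribing the denominator parameters.

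1. Put $n_0=\lceil\ln^2M\rceil$ and $L=M-n_0$, and solve

$$1+\sum_{j=1}^L\frac{w_j}{i+j}=\frac{r_{n_0+i}}{\sigma(n_0+i+1)^k},\qquad i=0,\dots,L-1.\tag{12}$$

2. Factor $1+\sum_jw_j/(s+j)=\prod_{j=1}^L(s+a_j)/(s+j)$ and take the Meijer-G representation of

$$\hat Q_M(z)=\sum_{n<n_0}c_nz^n+c_{n_0}z^{n_0}\,{}_{L+k}F_{L-1}\big(\underbrace{n_0+1,\dots,n_0+1}_{k},a_1,\dots,a_L;\,2,3,\dots,L;\,-\sigma z\big).\tag{13}$$

The matrix in (12) is the Hilbert matrix, so there is a unique solution whenever the ratios are defined. The result contains a single Meijer-G function with $p=q+k+1$, and no parameter has to be optimized.

**Theorem 2.** Under (H1), for every $z>0$,

$$|\hat Q_M(z)-Q(z)|\le\exp\Big[-(k+2+o(1))\big(M^2/\sigma z\big)^{1/(k+2)}\Big].\tag{14}$$

No rule based on $c_0,\dots,c_M,\alpha,\sigma,b$ achieves a larger constant than $k+2$ uniformly over the series that obey (H1) with fixed constants.

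*Proof.* Put $\ell=\lfloor(M^2/\sigma z)^{1/(k+2)}\rfloor$. Then $\ell=o(M)$ and $n_0\ln M=o(\ell)$. By Stirling's formula, it suffices to bound the error by

$$(\sigma z)^\ell\,\ell!^{k+2}M^{-2\ell}e^{o(\ell)}.\tag{15}$$

*Step 1: regularization.* The function $\varphi$ may have zeros in every right half-plane, so we first remove them. Let

$$B(s)=\prod_{n=0}^M\frac{s-n}{s+n+1},\qquad\varphi^\circ=\alpha s^b\big[1+\psi\,(1-B)^{\tau+1}\big].$$

For $x\ge0$ we have $|B|\le1$ and $|1-B|\le\min(2,(M+1)^2/|s|)$. Since $M^{2\tau+2}\gamma^{-n_0}\to0$, we get $|\psi(1-B)^{\tau+1}|\le C/|s|$ for $x\ge n_0-1$ and large $M$.

Let $Q^\circ$ be the sum of the series in which $\varphi^\circ$ replaces $\varphi$. This leaves $c_0,\dots,c_M$ unchanged. On $x=\ell+1/2$ we have $|\varphi-\varphi^\circ|\le C|s|^{\tau+|b|}|B|$ and

$$\left|\frac{\pi B(s)}{\sin\pi s}\right|=\left|\frac{\Gamma(M+1-s)\Gamma(1+s)}{(s+1)\cdots(s+M+1)}\right|\le\frac{\Gamma(M+1-x)\Gamma(1+x)^2}{\Gamma(M+2+x)}.$$

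Equation (5), together with (3) at $\theta=\ell^{-1/4}$, now bounds $|Q-Q^\circ|$ by (15).

*Step 2: interpolation.* The function $f^\circ(s)=\varphi^\circ(s+1)/\varphi^\circ(s)-1$ is $O(1/|s|)$, uniformly in $M$. It therefore has bounded norm in the Hardy space $H^2$ of the half-plane $x>n_0-1/2$.

The reproducing kernels of this space at $n_0,\dots,M-1$ are multiples of $1/(s-n_0+j)$, $j=1,\dots,L$. By (12), $\hat f=\sum_jw_j/(s-n_0+j)$ is the orthogonal projection of $f^\circ$ onto their span. So $\|\hat f\|\le C$ and $|\hat f(s)|\le C(x-n_0+1/2)^{-1/2}$.

Both ratios are thus admissible, with $\ell_0=4n_0$, a fixed $C_0$, and $A_0=O(n_0^b)$. Moreover $f^\circ-\hat f$ is the Blaschke product $\prod_{n=n_0}^{M-1}(n-s)/(s+n-2n_0+1)$ times an $H^2$ function of bounded norm. Hence

$$E_\ell\le C\,\frac{(\ell-n_0)!}{(M+\ell-2n_0)!}.$$

Equation (9) with $\theta=\ell^{-1/4}$ and $\theta'=0$ bounds $|\hat Q_M-Q^\circ|$ by (15). This proves (14).

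*Step 3: optimality.* Compare $\varphi=1$ with $\varphi=1+B(s)/(s+M+2)$. Both obey (H1) with $|\psi|\le1/|s|$, and they give the same input data. Up to sign, the added term is $\int_0^1u^sP_{M+1}(1-2u)\,du$, where $P_{M+1}$ is the Legendre polynomial. By Rodrigues' formula, the two sums differ in modulus by

$$\int_{\mathbb R_+^k}d^kt\;e^{-\sum t_i}\int_0^1\frac{[Xu(1-u)]^{M+1}}{(1+Xu)^{M+2}}\,du,\qquad X=\sigma z\,t_1\cdots t_k.$$

In the region where every $t_i$ and $Mu$ lie in $[\ell,\ell+1]$, we have $X\sim(M/\ell)^2$. This region alone contributes $e^{-(k+2+o(1))\ell}$. Any rule errs by at least half of this amount on one of the two series. ∎

## IV. Fast convergence of the original algorithm

For use in Sec. V, we allow $d\le k$ of the numerator parameters to be prescribed as $\bar a_1,\dots,\bar a_d>0$. The algorithm of Ref. [3] is the case $d=0$. Put $\Pi(s)=\prod_{i\le d}(s+\bar a_i)$ and $K=k+1-d$.

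**(H2)** All $c_n$ are nonzero, and $(n+1)r_n/\Pi(n)=F(n)$ for $n\ge0$, where

$$F(s)=P(s)+(-s)_{K-1}\int\frac{d\mu(t)}{s+t}.$$

Here $P=\sigma s^K+\dots$ is a real polynomial. The measure $\mu$ is finite, is either positive or negative, and is supported in $[t_0,\infty)$ for some $t_0>0$.

We assume that the support is infinite, since otherwise the algorithm becomes exact at a finite order. An example with $d=0$ is the pure large-order form $m_n=n!(n+1)^b$ with non-integer $b\in(-1,3)$. There $F=(s+1)^{2-b}(s+2)^b$, whose jump across $[-2,-1]$ is integrable and of one sign.

**Theorem 3.** Under (H2), the matching equations are solvable at every order $M\ge K-1$, with all $b_j>0$. Uniformly for bounded $z$ with $|\arg z|\le(k+1)\pi/2$,

$$|Q_M(z)-Q(z)|\le\exp\left[-\frac{4M}{k\ln M}+O\!\left(\frac{M\ln\ln M}{\ln^2M}\right)\right].\tag{16}$$

For $k=1$ this sector includes both sides of the negative axis, so the discontinuity of $Q$ is recovered as well.

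### A. Construction of the interpolant

Write $M=2q+J$ with $J\in\{K-1,K\}$. We need a rational function $F_M$, with denominator $D(s)=\prod_{j=1}^q(s+b_j)$, that equals $F$ at $0,\dots,M-1$ and satisfies $F_M-F=O(s^{J-1})$ as $s\to+\infty$. The last condition fixes $\sigma$. For $J=K-1$ it also fixes $b$, because the ratio behaves as $\sigma s^k(1+(b+k)/s+\dots)$. The solution is unique, since the difference of two solutions has a numerator of degree less than $M$.

Put $\mu_{K-1}=\mu$ and $d\mu_K=d\mu/(t+K-1)$. In both cases

$$F=P_J+(-s)_JS,\qquad S(s)=\int\frac{d\mu_J(t)}{s+t},$$

with a polynomial $P_J=\sigma s^K+\dots$. Let $W(t)=\prod_{n=J}^{M-1}(t+n)$, which has degree $2q$. Following Ref. [13], let $b_j$ and $w_j/W(b_j)$ be the nodes and weights of the $q$-point Gauss rule for $d\mu_J/W$. Then $b_j>t_0$, and each $w_j$ has the sign of $\mu$. Define

$$S_q=\sum_j\frac{w_j}{s+b_j},\qquad F_M=P_J+(-s)_JS_q.$$

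The expression $[W(t)-W(-s)D(-t)^2/D(s)^2]/(s+t)$ is a polynomial in $t$ of degree less than $2q$, so the rule integrates it exactly. This gives $S-S_q=W(-s)G_M$, that is,

$$F-F_M=(-s)_MG_M(s),\qquad G_M(s)=\frac1{D(s)^2}\int\frac{D(-t)^2\,d\mu_J(t)}{W(t)(s+t)}.\tag{17}$$

Hence $F_M$ is the required interpolant.

For large real $s$, the difference $S-S_q$ has the sign of $\mu$. Multiplying by $s$ and letting $s\to\infty$ gives $\sum|w_j|\le\int d|\mu_J|$. Therefore $F_M=\sigma s^K+O(|s|^{K-1})$ for $x\ge1$, uniformly in $M$. The ratios $\Pi F/(s+1)$ and $\Pi F_M/(s+1)$ are thus admissible with constants independent of $M$.

### B. Proof of the error estimate

On $x=\ell$ we have $|G_M(s)|\le|G_M(\ell)|$, so $E_\ell\le C|G_M(\ell)|$. For every real polynomial $T$ of degree at most $q$ with $T(-\ell)\ne0$,

$$|G_M(\ell)|\le\frac1{T(-\ell)^2}\int\frac{T(t)^2\,d|\mu_J|}{W(t)(\ell+t)}.$$

To see this, write $T(t)/T(-\ell)=D(-t)/D(\ell)+(t+\ell)V(t)$ with $\deg V<q$. The cross term in the square vanishes by the orthogonality of $D(-t)$.

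Choose $T(t)=\operatorname{Re}\prod_{n=J}^{M-1}(\sqrt n+i\sqrt t)$ for $t>0$. This is a polynomial of degree $q$ with $T^2\le W$ on $t>0$. Its value at $-\ell$ is $\frac12\prod(\sqrt n+\sqrt\ell)+\frac12\prod(\sqrt n-\sqrt\ell)$, and the second product vanishes when $J\le\ell<M$. Thus

$$|G_M(\ell)|\le C\prod_{n=J}^{M-1}(\sqrt n+\sqrt\ell)^{-2}.\tag{18}$$

Let $\ell$ be of order $M/\ln^2M$ and put $u=\sqrt{\ell/n}$. We use $0\le\ln(1+u)\le u$ for $n\le\ell$ and $u-u^2/2\le\ln(1+u)\le u$ for $n>\ell$. Together with Stirling's formula, this gives

$$\prod_{n=J}^{M-1}(\sqrt n+\sqrt\ell)^2=M!\,e^{4\sqrt{\ell M}+O(\ell\ln\ln M)},\qquad\ell!\,(M-\ell-1)!=M!\,e^{O(\ell\ln\ln M)}.\tag{19}$$

In (9) take $\theta=\pi/2-1/\ln M$ and $\theta'=(k+2)/\ln M$. For large $M$ we have $\kappa\ge1/(2\ln M)$ in the stated sector, and the cosine factors contribute $e^{O(\ell\ln\ln M)}$. We obtain

$$\ln|Q_M-Q|\le k\ell\ln M-4\sqrt{\ell M}+O(\ell\ln\ln M).$$

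The choice $\ell=\lfloor4M/(k\ln M)^2\rfloor$ gives (16). ∎

## V. Upper and lower bounds from the resummation

**(H3)** We have $m_0=1$ and $r_n=\rho(n)\prod_{i=1}^{k-1}(n+\bar a_i)$ with known $\bar a_i>0$, where

$$\rho(s)=\sigma s+\beta-\int_{[1,\infty)}\frac{d\mu_0(t)}{s+t},\qquad\rho(0)>0,\tag{20}$$

and $\mu_0$ is a finite positive measure.

Knowing $\beta$ is equivalent to knowing $b$. The example of Sec. IV obeys (H3) for $0<b<1$. We apply the construction of Sec. IV in two ways.

- **The approximant $Q_M^+$.** Prescribe $\bar a_1,\dots,\bar a_{k-1}$. Then $F=(s+1)\rho$, $K=2$ and $d\mu=(1-1/t)\,d\mu_0$. For $k=1$ this is exactly the approximant of Ref. [3].
- **The approximant $Q_M^-$.** Prescribe in addition $\bar a_k=1$. Then $F=\rho$, $K=1$ and $\mu=-\mu_0$.

**Theorem 4.** Assume (H3), with $\mu_0$ of infinite support, and let $z>0$.

(i) For every $M\ge1$,

$$Q_M^-(z)<Q_{M+1}^-(z)<Q(z)<Q_{M+1}^+(z)<Q_M^+(z).$$

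(ii) Among all series obeying (H3) with the same $c_0,\dots,c_M,\sigma,b$ and $\bar a_i$, the infimum of the sum is $Q_M^-(z)$ and the supremum is $Q_M^+(z)$.

(iii) If $d\mu_0\ge c\,t^{-\gamma}dt$ on some half-line, with $c,\gamma>0$, then

$$\lim_{M\to\infty}\frac{\ln M}{M}\,\ln|Q_M^\pm(z)-Q(z)|=-\frac4k.$$

### A. A comparison principle

A function on $(0,\infty)$ is completely monotone if it is the Laplace transform of a positive measure. Sums and products of such functions are completely monotone. So is $1/\rho$ whenever $\rho>0$ and $\rho'$ is completely monotone [19], as is the case in (20).

**Lemma 2.** Let two series obey (H3) with the same $\sigma$ and $\bar a_i$. Suppose that $\rho-\tilde\rho=(-s)_MG$, where $M\ge1$ and $G\ne0$ is completely monotone and finite at $0$. Then $z[\tilde Q(z)-Q(z)]$ is positive and increasing for $z>0$.

*Proof.* The convex combinations $\rho_\lambda$ have the form (20). Hence $\operatorname{Re}\rho_\lambda(s)\ge\rho(0)>0$ for $x\ge0$, and the Remark after Lemma 1 applies with $\ell=0$.

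The function $r_\lambda'/r_\lambda=\rho_\lambda'/\rho_\lambda+\sum_i1/(s+\bar a_i)$ is completely monotone. So is

$$(\ln m_\lambda)''(s)=-\sum_{j\ge0}(r_\lambda'/r_\lambda)'(s+j),$$

which we write as $\int e^{-sv}d\varpi(v)$. Integrating twice,

$$\ln\frac{m_\lambda(x+iy)}{m_\lambda(x)}=iy(\ln m_\lambda)'(x)+\int\frac{e^{-iyv}-1+iyv}{v^2}\,e^{-xv}d\varpi(v).$$

This is the Lévy-Khintchine form of the logarithm of a characteristic function. On $x=1/2$ we therefore have $m_\lambda(s)=\int_0^\infty X^s\,d\mathcal P_\lambda(X)$ with a positive measure $\mathcal P_\lambda$ (compare Ref. [15]).

Next, $g_\lambda=G/\rho_\lambda$ is completely monotone, so $g_\lambda(u)=\int_{(0,1]}\xi^u\,d\Xi_\lambda(\xi)$ with $\Xi_\lambda$ positive and nonzero. We insert this in (8) and use

$$\Gamma(M-u)\Gamma(1+u)=M!\int_0^\infty\frac{t^u\,dt}{(1+t)^{M+1}},\qquad\int_{-\infty}^\infty\frac{t^{iv}\,dv}{2\cosh\pi v}=\frac{\sqrt t}{1+t}.$$

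The result is

$$\delta_\lambda(s)=M!\int d\Xi_\lambda(\xi)\int_0^\infty\frac{(\xi t)^s\,dt}{(1+t)^{M+1}(1+\xi t)}.\tag{21}$$

Mellin inversion in (7) now yields

$$\tilde Q(z)-Q(z)=M!\int_0^1d\lambda\iint\frac{(\xi zX)^M}{(1+\xi zX)^{M+1}}\,\frac{zX}{1+zX}\,d\mathcal P_\lambda(X)\,d\Xi_\lambda(\xi).$$

After multiplication by $z$, the integrand is positive and increasing in $z$. ∎

### B. Proof of the bounds

The functions $\rho_M^+=F_M/(s+1)$ and $\rho_M^-=F_M$, each built from its own $F$, again have the form (20). They equal $\rho(0)$ at $s=0$. Their residues at $-b_j$ are negative, because $b_j>1$ and $w_j$ has the sign of $\mu$. The residue of $\rho_M^+$ at $-1$ is $F_M(-1)$. It is negative by (17), since $F(s)\to-\mu_0(\{1\})$ as $s\downarrow-1$ and $(-s)_MG_M$ has a positive limit.

Equation (17) gives

$$\rho-\rho_M^+=(-s)_M\,\frac{G_M}{s+1},\qquad\rho_M^--\rho=(-s)_M\,(-G_M).$$

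In each case the factor after $(-s)_M$ is completely monotone. Lemma 2 then gives $Q_M^-<Q<Q_M^+$.

For consecutive orders, the numerator of $F_{M+1}-F_M$ has degree at most $M$ and vanishes at $0,\dots,M-1$. Hence

$$F_{M+1}-F_M=\frac{e_M\,(-s)_M}{D_M(s)D_{M+1}(s)}$$

with a constant $e_M$, where $D_M$ and $D_{M+1}$ are the two denominators. Exactly one of the two orders has $J=K$, and its error term (17) dominates as $s\to\infty$. Comparing leading terms shows that $e_M$ has the sign of $\mu$. Lemma 2 gives the monotonicity, which proves (i).

For (ii), the approximants depend only on the listed data, so the bounds hold for the whole family. (For finitely supported $\mu_0$, either the same proof applies or the approximant is exact.) If $J=K-1$, the approximant has the correct $\beta$ and belongs to the family, so the bound is attained.

If $J=K$, Eq. (17) shows that the constant term $\beta'$ of $\rho_M^\pm$ is less than $\beta$. Add to $\rho_M^\pm$ the term $(\beta-\beta')s/(s+t_*)$. This restores $\beta$ and places a positive mass at $t_*$.

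We now readjust the $M$ parameters of $\rho_M^\pm$, namely $\beta'$, the masses and the $b_j$, so as to keep the values at $0,\dots,M-1$. At $1/t_*=0$ the Jacobian is nonsingular, because a first-order variation is a rational function with numerator of degree less than $M$. The implicit function theorem therefore gives members of the family for large $t_*$. Their ratios are uniformly admissible and converge to that of the approximant. By dominated convergence in (5), their sums tend to $Q_M^\pm(z)$. This proves (ii).

### C. Proof of the exact rate

Theorem 3 gives the upper estimate in (iii). For the lower estimate, let the half-line be $[t_1,\infty)$ with $t_1\ge2$, and fix $\tau\ge\gamma+3$. The function

$$\Phi(w)=\frac{w}{(1+w)^\tau}\,\frac{D(w^2-t_1)}{\prod_{n=J}^{M-1}\big(w+\sqrt{n+t_1}\big)}$$

belongs to $H^2$ of the right half-plane. On $w=iv$, with $t=t_1+v^2$, its squared modulus is $v^2(1+v^2)^{-\tau}D(-t)^2/W(t)$. Since $d|\mu_J|\ge c't^{-\gamma-1}dt$ on the half-line, Eq. (17) gives $\|\Phi\|^2\le C\ell\,D(\ell)^2|G_M(\ell)|$.

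At $w=\sqrt{\ell+t_1}$ we have $|\Phi(w)|\le C\|\Phi\|$. For large $\ell$ this gives

$$|G_M(\ell)|\ge\ell^{-C}\prod_{n=J}^{M-1}\big(\sqrt{n+t_1}+\sqrt{\ell+t_1}\big)^{-2}.$$

The shift by $t_1$ does not affect (19). Combining this bound with (18), we find for $\ell$ of order $M/\ln^2M$

$$\ell!\,(M-\ell-1)!\,|G_M(\ell)|=\exp\big[-4\sqrt{\ell M}+o(M/\ln M)\big].\tag{22}$$

Put $\mathcal E=|Q_M^\pm-Q|$ on the positive axis. By (i) and Mellin inversion of (7),

$$I(\ell)\equiv\int_0^\infty\mathcal E(t)\Big(1+\frac1t\Big)\frac{dt}{t^{\ell+1}}=\int_0^1\big[m_\ell\,\delta_\lambda(\ell)+m_{\ell+1}\,\delta_\lambda(\ell+1)\big]\,d\lambda.$$

Both values of $\delta_\lambda$ are positive by (21), and their sum is given by (10). Also, $g_\lambda(\ell)$ equals $|G_M(\ell)|$ up to a power of $\ell$. For $\ell(\zeta)=\lfloor\zeta M/\ln^2M\rfloor$, Eqs. (1) and (22) therefore give

$$\ln I(\ell(\zeta))=\big(\Lambda(\zeta)+o(1)\big)\frac M{\ln M},\qquad\Lambda(\zeta)=k\zeta-4\sqrt\zeta.$$

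The function $\Lambda$ is strictly convex, with minimum $-4/k$ at $\zeta_*=4/k^2$.

We finish with the standard tilting argument of large-deviation theory. Take $\zeta_*<\zeta_1<\zeta_2$, and put $\ell_i=\ell(\zeta_i)$ and $\epsilon=\Lambda'(\zeta_2)>0$. Two parts of the integral $I(\ell_1)$ are negligible.

- The part $t>z$ is at most $z^{\ell(\zeta_*)-\ell_1}I(\ell(\zeta_*))$. This is $o(I(\ell_1))$ because $\Lambda(\zeta_*)<\Lambda(\zeta_1)$.
- The part $t<M^{-\epsilon}$ is at most $M^{-\epsilon(\ell_2-\ell_1)}I(\ell_2)$. This is $o(I(\ell_1))$ by strict convexity.

On the remaining interval, Lemma 2 gives $\mathcal E(t)\le z\mathcal E(z)/t$. Hence $I(\ell_1)\le Cz\,\mathcal E(z)M^{\epsilon(\ell_1+2)}$, and

$$\liminf_{M\to\infty}\frac{\ln M}{M}\ln\mathcal E(z)\ge\Lambda(\zeta_1)-\epsilon\zeta_1.$$

Letting $\zeta_2\downarrow\zeta_*$ proves (iii). ∎

## VI. Consequences for the critical exponents of the $O(N)$ model

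For the $\varepsilon$-expansions of $\nu^{-1}$, $\eta$ and $\omega$, one has $k=1$ and $\sigma=3/(N+8)$ [3]. If these series obey (H1), the approximants (13) converge to their Borel sums for every $\varepsilon>0$, with error at most

$$\exp\left[-(3+o(1))\left(\frac{(N+8)M^2}{3\varepsilon}\right)^{1/3}\right].$$

This bound improves with $N$, in line with the trend reported in Ref. [6]. It is an asymptotic statement and does not supply an error bar at seven loops. By Theorem 1, the same hypothesis does not guarantee convergence of the approximants of Ref. [3].

Hypothesis (H1) concerns only large orders, whereas (H2) can be tested on the known coefficients. For $k=1$ and $d=0$, (H2) implies that $F'''$ has one sign. The third differences of $F(n)=-(n+1)c_{n+1}/c_n$ must then have one sign too. For $N=1$ the series is [7]

$$\nu^{-1}=2-0.333333\,\varepsilon-0.117284\,\varepsilon^2+0.124527\,\varepsilon^3-0.306850\,\varepsilon^4+0.951240\,\varepsilon^5-3.572582\,\varepsilon^6+\dots$$

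It gives $F(0),\dots,F(5)=0.167,\,-0.704,\,3.185,\,9.856,\,15.500,\,22.534$, with third differences $-1.98$, $-3.81$ and $+2.42$. This series therefore violates (H2). Theorems 3 and 4 do not apply to it, and they do not turn the estimates of Ref. [3] into bounds on $\nu$.

## VII. Summary and Conclusions

We obtained an exact expression for the error of the Hypergeometric-Meijer resummation, for every growth factor $(kn)!$. It shows that the ratio of consecutive coefficients, continued to complex order, controls the error.

Reproducing the large-order behavior does not ensure convergence, even for a Stieltjes series. Prescribing the denominator parameters as $2,3,\dots,L$ restores convergence for every series obeying (H1), at the optimal rate. It also keeps the closed form and the absence of adjustable parameters.

Under (H2), the original algorithm converges faster than $\exp(-M^{a})$ for every $a<1$. Under (H3), the approximants $Q_M^\pm$ enclose the sum at every order and every positive coupling, and no algorithm with the same input can give a narrower enclosure. Whether the $\varepsilon$-expansion obeys (H1) remains open.
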